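\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\prom}{\mathsf{prom}}
\DeclareMathOperator{\sort}{\mathsf{sort}}
\DeclareMathOperator{\rev}{\mathsf{rev}}
\DeclareMathOperator{\sgn}{\mathsf{sgn}}
\newcommand{\promotion}{\mathcal{P}}
\newcommand{\evacuation}{\mathcal{E}}
\newcommand{\PM}{\mathbf{M}}
\newcommand{\too}[1]{\xrightarrow{#1}}
\newcommand{\mone}{\overline{1}}

\title{A short proof of the symmetries of promotion permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

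\begin{document}

\begin{abstract}
Gaetz, Pechenik, Pfannerer, Striker, and Swanson attached \emph{promotion permutations} to each rectangular fluctuating tableau. They proved that these permutations come in inverse pairs and are rotated by promotion and reflected by evacuation. We give a short, self-contained proof of their theorem in full generality. The key observation is that a local rule acts by a permutation fixing two opposite corners of its square, and that such a permutation cannot change a Greene invariant. The proof treats all types at once and uses no insertion algorithm, Knuth or dual equivalence, crystals, or geometry.
\end{abstract}

\maketitle

\section{Introduction}

Promotion is easy to define on any tableau, but its orbits are usually hard to understand. Rectangles are the best-known exception: on a rectangular standard tableau with $n$ cells, promotion has order dividing $n$, and evacuation rotates the tableau and complements its entries (see, e.g., \cite{Haiman}). Extending a construction of Hopkins--Rubey \cite{HR}, Gaetz--Pechenik--Pfannerer--Striker--Swanson \cite{GPPSS} made these symmetries visible by encoding an $r$-row rectangular tableau in its \emph{promotion permutations} $\prom_1,\ldots,\prom_{r-1}$. They work with \emph{fluctuating tableaux}, in which each step adds or removes a skew column. This is the generality needed for their $\mathrm{SL}_4$-web basis \cite{GPPSS-webs}.

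Their main theorem \cite[Thm.~6.7]{GPPSS} says that each $\prom_i$ is indeed a permutation, that its inverse is $\prom_{r-i}$, and that promotion and evacuation act on these permutations by rotation and reflection. It appears below as Theorem~\ref{thm:main}. Our purpose is to prove it directly from the definitions.

\begin{example}\label{ex:running}
Our running example is the $3$-row tableau
\[ T = 000 \too{2} 110 \too{-1} 11\mone \too{1} 110 \too{1} 111, \]
where $\mone=-1$. It has $\prom_1(T)=(1\;2\;5)(3\;4)$ and $\prom_2(T)=(1\;5\;2)(3\;4)$. Its promotion $000\to00\mone\to000\to100\to111$ has $\prom_1=(4\;5\;3)(1\;2)$, in which every label has dropped by $2$ modulo $5$.
\end{example}

The proof in \cite{GPPSS} rests on the description of evacuation on rectangles. That fact is imported from the theory of the RSK algorithm, after a reduction to transpose semistandard tableaux; a second derivation uses crystal commutors and Lusztig's involution. It is then carried over to promotion matrices through an injectivity theorem and a series of equivalences. In terms of growth diagrams, the imported fact is a duality, which Akhmejanov \cite{Akhmejanov} had obtained from hives and polygons in the affine Grassmannian; see also \cite{FK,Speyer}.

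We prove this duality (Theorem~\ref{thm:duality}) from one exchange argument (Lemma~\ref{lem:stabilizer}). That lemma shows that a certain maximum is unchanged by local rules, and it also evaluates the maximum on both boundaries of the growth diagram. Comparing the two values gives the duality. We then describe the grids that define promotion permutations in a way that is uniform in the signs of the steps, so that the main theorem can be read off. At no point do we reduce to semistandard or oscillating tableaux.

The ingredients have a history. The local rule and its description by stabilizers come from van Leeuwen \cite{vanLeeuwen}. The maximum is Greene's invariant \cite{Greene} in its last passage form; for related formulas, see \cite{BBO,JK}. For ordinary tableaux, its invariance under jeu de taquin is classical and is usually proved through Knuth relations. Its invariance under Pitman transforms is shown in \cite{NY,BBO,DNV}, and these arguments are the closest to ours. The two lemmas of Section~\ref{sec:grids} are versions of \cite[Lems.~5.8 and~5.12]{GPPSS}, which we reprove. What is new, to our knowledge, is the proof of invariance one square at a time from stabilizers, and the resulting route to the main theorem. No cited result is used in our proofs.

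Section~\ref{sec:local} sets up tableaux and growth diagrams, and Section~\ref{sec:greene} proves the duality. Section~\ref{sec:grids} treats promotion matrices, and Section~\ref{sec:perms} deduces the main theorem.

\section{Fluctuating tableaux and local rules}\label{sec:local}

We first recall the objects of \cite[\S\S2--3]{GPPSS} and record how a local rule acts on steps.

\subsection{Fluctuating tableaux}
Fix $r\geq1$ and write $[r]=\{1,\ldots,r\}$. The coordinates of $\mathbb{Z}^r$ are called \emph{rows}, with row $1$ on top, and $\mathfrak{S}_r$ acts by permuting them. A \emph{generalized partition} is a weakly decreasing vector in $\mathbb{Z}^r$. For $\alpha\in\mathbb{Z}^r$, let $\sort(\alpha)$ be its weakly decreasing rearrangement and $\rev(\alpha)$ its reversal. We write $\mathbf{m}=(m,\ldots,m)$.

A \emph{step} is a vector in $\{0,1\}^r\cup\{0,-1\}^r$. For generalized partitions $\kappa$ and $\lambda$, the notation $\kappa\too{c}\lambda$ means that $\lambda-\kappa$ is a step whose entries sum to $c$.

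\begin{definition}
A \emph{rectangular fluctuating tableau} of length $n$, type $(c_1,\ldots,c_n)$, and shape $\mathbf{m}$ is a sequence
\[ T=\big(\mathbf{0}=\lambda^0\too{c_1}\lambda^1\too{c_2}\cdots\too{c_n}\lambda^n=\mathbf{m}\big). \]
\end{definition}

\subsection{Local rules}

\begin{definition}
A \emph{local rule diagram} $Q=(\kappa,\lambda,\nu,\mu)$ is a square
\[
\begin{tikzcd}
\lambda \arrow[r,"d"] & \nu\\
\kappa \arrow[u,"c"] \arrow[r,"d"'] & \mu \arrow[u,"c"']
\end{tikzcd}
\qquad\text{with}\quad \mu=\sort(\kappa+\nu-\lambda)\quad\text{and}\quad\lambda=\sort(\kappa+\nu-\mu).
\]
A \emph{run} is a maximal interval of rows on which both $\kappa$ and $\nu$ are constant.
\end{definition}

\begin{lemma}\label{lem:local}
Suppose $\kappa\too{c}\lambda\too{d}\nu$. Put $u=\lambda-\kappa$, $v=\nu-\lambda$, and $\mu=\sort(\kappa+\nu-\lambda)$. Let $\pi\in\mathfrak{S}_r$ reverse each run, so that $\pi$ fixes $\kappa$ and $\nu$. Then
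\[ \mu-\kappa=\pi v\qquad\text{and}\qquad \nu-\mu=\pi u, \]
and $(\kappa,\lambda,\nu,\mu)$ is a local rule diagram.
\end{lemma}

\begin{proof}
Let $\alpha=\kappa+\nu-\lambda=\kappa+v=\nu-u$. On each run, $\alpha$ weakly increases. If $i<j$ lie in different runs, then $\kappa_i>\kappa_j$ or $\nu_i>\nu_j$. Since two entries of a step differ by at most $1$, this gives $\alpha_i\geq\alpha_j$. Hence $\mu=\pi\alpha=\kappa+\pi v=\nu-\pi u$. Finally, $\kappa+\nu-\mu=\pi\lambda$ sorts to $\lambda$.
\end{proof}

\subsection{Growth diagrams, promotion, and evacuation}

\begin{definition}
A \emph{growth diagram} is an array of generalized partitions $\lambda^{a,b}$, indexed in matrix coordinates by all integers $a\leq b\leq a+n$, such that $\lambda^{a,a}=\mathbf{0}$, $\lambda^{a,a+n}=\mathbf{m}$, moving one unit north or east adds a step, and each square
\[ Q^{a,b}\coloneqq(\lambda^{a,b-1},\lambda^{a-1,b-1},\lambda^{a-1,b},\lambda^{a,b})\qquad(a<b<a+n) \]
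is a local rule diagram. \emph{Level} $a$ is the tableau $\lambda^{a,a}\to\cdots\to\lambda^{a,a+n}$.
\end{definition}

Given level $a-1$, the edge $\lambda^{a,a}\to\lambda^{a-1,a}$ repeats its first step. Lemma~\ref{lem:local} then fills in level $a$ from left to right, and the last step of level $a$ repeats the last northward edge. As local rule diagrams are symmetric in $\lambda$ and $\mu$, this procedure also runs backwards. Thus each rectangular fluctuating tableau $T$ is level $0$ of a unique growth diagram. Its square $Q^{a,b}$ has $c=c_a$ and $d=c_b$, with subscripts modulo $n$.

\begin{definition}
The \emph{promotion} $\promotion(T)$ is level $1$ of the growth diagram of $T$. The \emph{evacuation} $\evacuation(T)$ is the column $\lambda^{n,n}\to\lambda^{n-1,n}\to\cdots\to\lambda^{0,n}$.
\end{definition}

Shifting a growth diagram along the diagonal, or reflecting it in an antidiagonal, gives another one. By uniqueness,
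\begin{equation}\label{eq:PE}
\promotion(T)\text{ has growth diagram }(\lambda^{a+1,b+1})_{a,b},\qquad
\evacuation(T)\text{ has growth diagram }(\lambda^{n-b,n-a})_{a,b}.
\end{equation}

\begin{example}\label{ex:diagram}
Levels $0$ through $4$ for the tableau of Example~\ref{ex:running} are as follows.
\[
\begin{array}{c|ccccccccc}
a\backslash b&0&1&2&3&4&5&6&7&8\\ \hline
0&000&110&11\mone&110&111&&&&\rule{0pt}{2.6ex}\\
1&&000&00\mone&000&100&111\\
2&&&000&100&200&211&111\\
3&&&&000&100&111&110&111\\
4&&&&&000&110&11\mone&110&111
\end{array}
\]
\end{example}

\section{Greene invariants and duality}\label{sec:greene}

This section contains the only global argument of the paper.

\subsection{Greene invariants}
Fix $k\in[r]$, and let $X$ be the set of vectors in $\{0,1\}^r$ with $k$ ones. Write $h_i(\alpha)=\alpha_1+\cdots+\alpha_i$, and order $X$ by dominance: $\xi\leq\eta$ if $h_i(\xi)\leq h_i(\eta)$ for all $0\leq i\leq r$. The largest element is $\omega=(1^k,0^{r-k})$. The map $\rev$ reverses this order, so the smallest element is $\rev(\omega)$.

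\begin{definition}
The \emph{Greene invariant} of a list of vectors $v^1,\ldots,v^\ell\in\mathbb{Z}^r$ is
\[ G(v^1,\ldots,v^\ell)\coloneqq\max_{\xi^1\leq\cdots\leq\xi^\ell\text{ in }X}\ \sum_{j=1}^{\ell}\langle v^j,\xi^j\rangle. \]
For a sequence of generalized partitions $\gamma=(\gamma^0,\ldots,\gamma^\ell)$, let $G_\gamma$ be this maximum for $v^j=\gamma^j-\gamma^{j-1}$. For $\xi\in X$, let $A_\gamma(\xi)$ be the same maximum over chains with $\xi^\ell\leq\xi$, and let $B_\gamma(\xi)$ be the maximum over chains with $\xi\leq\xi^1$. All of these are $0$ if $\ell=0$.
\end{definition}

One may picture $k$ particles that move weakly upward without meeting, collecting at time $j$ the entries of $v^j$ in their rows.

\begin{lemma}\label{lem:stabilizer}
Let $\pi\in\mathfrak{S}_r$ and $\xi\in X$.
\begin{enumerate}[(i)]
\item If $\pi$ fixes $\gamma^0$, then $B_\gamma(\pi\xi)=B_\gamma(\xi)$.
\item If $\pi$ fixes $\gamma^\ell$, then $A_\gamma(\pi\xi)=A_\gamma(\xi)$.
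\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of a generalized partition is generated by adjacent transpositions. For (i), it therefore suffices to show that $B_\gamma(\xi+\beta)=B_\gamma(\xi)$ when
\[ \gamma^0_i=\gamma^0_{i+1},\qquad(\xi_i,\xi_{i+1})=(0,1),\qquad\beta=\mathbf{e}_i-\mathbf{e}_{i+1}. \]
Adding $\beta$ raises $h_i$ by $1$ and fixes the other partial sums. Thus $\xi\leq\xi+\beta$, and so $B_\gamma(\xi+\beta)\leq B_\gamma(\xi)$.

Conversely, take a chain $\xi\leq\xi^1\leq\cdots\leq\xi^\ell$. Its terms with $h_i(\xi^j)=h_i(\xi)$ form an initial segment $\xi^1,\ldots,\xi^s$, possibly empty. These terms also satisfy $h_{i\pm1}(\xi^j)\geq h_{i\pm1}(\xi)$, which forces $(\xi^j_i,\xi^j_{i+1})=(0,1)$. The later terms have $h_i(\xi^j)\geq h_i(\xi)+1$. Hence
\[ \xi+\beta\leq\xi^1+\beta\leq\cdots\leq\xi^s+\beta\leq\xi^{s+1}\leq\cdots\leq\xi^\ell \]
is a chain in $X$. Passing to it changes the sum by
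\[ \langle\gamma^s-\gamma^0,\beta\rangle=\gamma^s_i-\gamma^s_{i+1}\geq0. \]
This proves (i).

For (ii), apply (i) to $\gamma'=(-\rev(\gamma^\ell),\ldots,-\rev(\gamma^0))$. Its differences are $\rev(v^\ell),\ldots,\rev(v^1)$, so $A_\gamma(\xi)=B_{\gamma'}(\rev(\xi))$.
\end{proof}

\begin{proposition}\label{prop:invariance}
If every square of
\[
\begin{tikzcd}
\gamma^0 \arrow[r] & \gamma^1 \arrow[r] & \cdots \arrow[r] & \gamma^\ell\\
\delta^0 \arrow[r]\arrow[u] & \delta^1 \arrow[r]\arrow[u] & \cdots \arrow[r] & \delta^\ell \arrow[u]
\end{tikzcd}
\]
is a local rule diagram, then $G_\gamma=G_\delta$.
\end{proposition}

\begin{proof}
Let $v^j$ and $\tilde v^j$ be the steps of $\gamma$ and $\delta$. We replace $v^j$ by $\tilde v^j$ for $j=1,\ldots,\ell$ in turn. Splitting a chain at its $j$th term gives, for any vector $z$,
\[
G(\tilde v^1,\ldots,\tilde v^{j-1},z,v^{j+1},\ldots,v^\ell)
=\max_{\xi\in X}\Big(A_{(\delta^0,\ldots,\delta^{j-1})}(\xi)+\langle z,\xi\rangle+B_{(\gamma^j,\ldots,\gamma^\ell)}(\xi)\Big).
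\]
By Lemma~\ref{lem:local}, $\tilde v^j=\pi v^j$ for some $\pi$ fixing $\delta^{j-1}$ and $\gamma^j$. By Lemma~\ref{lem:stabilizer}, the substitution $\xi\mapsto\pi\xi$ does not affect the first or last summand. Since $\langle\pi v^j,\pi\xi\rangle=\langle v^j,\xi\rangle$, the maximum is the same for $z=v^j$ and $z=\tilde v^j$.
\end{proof}

\subsection{Duality}
For $\alpha\in\mathbb{Z}^r$, put $\alpha^*\coloneqq\mathbf{m}-\rev(\alpha)$.

\begin{theorem}\label{thm:duality}
Every growth diagram satisfies $\lambda^{b,a+n}=(\lambda^{a,b})^*$. Consequently, $\lambda^{a+n,b+n}=\lambda^{a,b}$.
\end{theorem}

\begin{proof}
Levels $a,\ldots,b$ and columns $b,\ldots,a+n$ cut out a rectangle in the diagram. Its top side $\gamma$ goes from $\lambda^{a,b}$ to $\mathbf{m}$, and its bottom side $\delta$ goes from $\mathbf{0}$ to $\lambda^{b,a+n}$. All of $\mathfrak{S}_r$ fixes $\mathbf{m}$ and $\mathbf{0}$, so $A_\gamma$ and $B_\delta$ are constant on $X$ by Lemma~\ref{lem:stabilizer}. A chain below $\rev(\omega)$ or above $\omega$ is constant. Therefore
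\begin{align*}
G_\gamma&=A_\gamma(\omega)=A_\gamma(\rev(\omega))=\langle\mathbf{m}-\lambda^{a,b},\rev(\omega)\rangle=h_k\big((\lambda^{a,b})^*\big),\\
G_\delta&=B_\delta(\rev(\omega))=B_\delta(\omega)=\langle\lambda^{b,a+n},\omega\rangle=h_k(\lambda^{b,a+n}).
\end{align*}
Applying Proposition~\ref{prop:invariance} to consecutive levels gives $G_\gamma=G_\delta$. As $k\in[r]$ was arbitrary, the first claim follows. Using it twice gives the second.
\end{proof}

\begin{example}
In Example~\ref{ex:diagram}, take $a=0$ and $b=2$. The three levels of the rectangle have steps $(\mathbf{e}_3,\mathbf{e}_3)$, $(\mathbf{e}_3,\mathbf{e}_1)$, and $(\mathbf{e}_1,\mathbf{e}_1)$. Each list has $G=2$ for every $k$, and $\lambda^{2,4}=200=(11\mone)^*$.
\end{example}

\begin{remark}
Theorem~\ref{thm:duality} gives $\promotion^n(T)=T$ and $\evacuation(T)=\big((\lambda^n)^*\to\cdots\to(\lambda^0)^*\big)$, so we have also reproved \cite[Thm.~6.5]{GPPSS}.
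\end{remark}

\section{Local rule grids and promotion matrices}\label{sec:grids}

We now decorate each square of a growth diagram with a grid, and assemble the grids into a matrix.

\subsection{Local rule grids}
Let $Q=(\kappa,\lambda,\nu,\mu)$ be a local rule diagram, with $c,d,u,v,\pi$ as in Lemma~\ref{lem:local}. Mark row $i$ with a \emph{bullet} if $u_i\neq0$ and with a \emph{letter} if $v_i\neq0$. Call the boundary between rows $i$ and $i+1$ \emph{wall} $i$.

On a run, $u+v$ is constant and $u$ weakly decreases. If $u$ is not constant there, the run splits into an upper and a lower \emph{stack} according to the value of $u$. Exactly one stack carries bullets and exactly one carries letters, one per row. These are different stacks if $cd>0$ and the same stack if $cd<0$.

The \emph{slide} of $Q$ exchanges the two stacks in each such run by \emph{swaps} of adjacent rows, which carry their marks along. Each upper row passes each lower row once. The order of the swaps is immaterial: if $j$ rows lie above the run, then the $s$th upper row and the $s'$th lower row swap across wall $j+s+s'-1$. By construction, the slide has the following properties.
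\begin{enumerate}[(S1)]
\item Each swap involves exactly one bullet and one letter. In particular, the bullets keep their relative order, and so do the letters.
\item Bullets move only down if $c>0$, and only up if $c<0$.
\item The bullets end on the support of $\pi u=\nu-\mu$, and the letters end on the support of $\pi v=\mu-\kappa$.
\end{enumerate}

\begin{definition}\label{def:grid}
Number the bullets from the bottom if $c>0$ and from the top if $c<0$. Number the letters from the top if $d>0$ and from the bottom if $d<0$. The \emph{local rule grid} $M(Q)$ is the $|c|\times|d|$ array in which $M(Q)_{x,y}$ is the set of walls at which some swap involves both bullet $x$ and letter $y$.
\end{definition}

\begin{remark}
This is \cite[Def.~5.1]{GPPSS} with its four sign cases merged and its unrecorded horizontal moves left out. To compare, draw each mark in the cell that its step adds or removes, as in \cite[\S4.4]{GPPSS}. If $cd>0$, a bullet and a letter in the same row move only horizontally. The other bullets and letters in a column pass one another, and each passing is recorded by its wall. If $cd<0$, a bullet and a letter in the same row share a cell. They travel together through the open cells of their column, which lie in unmarked rows, and the walls crossed are recorded. When $(c,d)$ has signs $(+,+)$, $(-,-)$, $(+,-)$, or $(-,+)$, the rows involved in column $j$ are those where $(\kappa_i,\nu_i)$ equals $(j-1,j)$, $(j,j-1)$, $(j-1,j-1)$, or $(j,j)$, respectively. So they form a run, and the vertical moves are our swaps.
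\end{remark}

Reflecting $Q$ in its two diagonals, and dualizing in the second case, gives
\[ Q^\perp\coloneqq(\kappa,\mu,\nu,\lambda)\qquad\text{and}\qquad Q^*\coloneqq(\nu^*,\lambda^*,\kappa^*,\mu^*). \]
Both are local rule diagrams, the latter because $*$ commutes with $\sort$.

\begin{lemma}\label{lem:symmetry}
For $1\leq x\leq|c|$ and $1\leq y\leq|d|$, we have:
\begin{enumerate}[(i)]
\item $M(Q^\perp)_{|d|+1-y,\,|c|+1-x}=M(Q)_{x,y}$;
\item $M(Q^*)_{y,x}=\{r-i: i\in M(Q)_{x,y}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagram $Q^\perp$ has the same runs as $Q$, with $(u,v)$ replaced by $(\pi v,\pi u)$. By (S3), its slide is that of $Q$ performed backwards, with the names ``bullet'' and ``letter'' exchanged. The swaps occur at the same walls, and exchanging the names reverses both numberings. This gives (i).

In $Q^*$, the runs are turned upside down and $(u,v)$ is replaced by $(\rev(v),\rev(u))$. Its slide is thus that of $Q$ turned upside down, again with the names exchanged. Wall $i$ becomes wall $r-i$, and each numbering is reversed twice. This gives (ii).
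\end{proof}

\subsection{Promotion matrices}
Let $T$ be a rectangular fluctuating tableau of type $(c_1,\ldots,c_n)$, and put $t=|c_1|+\cdots+|c_n|$. From here on, walls are regarded as elements of $\mathbb{Z}/r\mathbb{Z}$.

\begin{definition}[{\cite[Defs.~5.3 and~5.14]{GPPSS}}]
The \emph{promotion matrix} $\PM(T)$ is the $t\times t$ matrix of subsets of $\mathbb{Z}/r\mathbb{Z}$ with the following blocks, of size $|c_a|\times|c_b|$ for $a,b\in[n]$. Block $(a,b)$ is $M(Q^{a,b})$ if $a<b$ and $M(Q^{a,b+n})$ if $a>b$. The $(x,y)$ entry of block $(a,a)$ is
\begin{equation}\label{eq:diagonal}
\{\sgn(c_a)(y-x)\}.
\end{equation}
\end{definition}

We read block indices modulo $n$. By the periodicity in Theorem~\ref{thm:duality},
\begin{equation}\label{eq:blocks}
\text{block $(a,b)$ of $\PM(T)$ is $M(Q^{a,b})$ for all integers $a<b<a+n$.}
\end{equation}

\begin{lemma}\label{lem:rows}
In each row of $\PM(T)$, each $i\in\mathbb{Z}/r\mathbb{Z}$ lies in exactly one entry.
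\end{lemma}

\begin{proof}
Consider row $x$ of block row $a$, and let $c=c_a$. By (S1) and (S3), its entries outside the diagonal block list the walls crossed by bullet $x$ during the successive slides of $Q^{a,a+1},\ldots,Q^{a,a+n-1}$. The bullets start on the support of the weakly decreasing step $\lambda^{a-1,a}-\mathbf{0}$, end on the support of the weakly increasing step $\mathbf{m}-\lambda^{a,a+n-1}$, and by (S2) never turn back.

If $c>0$, then bullet $x$ descends from row $c+1-x$ to row $r+1-x$. It crosses walls $c+1-x,\ldots,r-x$, while \eqref{eq:diagonal} contributes $1-x,\ldots,c-x$. If $c<0$, it ascends from row $r-|c|+x$ to row $x$. It crosses walls $x,\ldots,r-|c|+x-1$, while \eqref{eq:diagonal} contributes $x-|c|,\ldots,x-1$. Either way, we obtain $r$ consecutive integers, once each.
\end{proof}

\section{Promotion permutations}\label{sec:perms}

It remains to translate the symmetries of the growth diagram into symmetries of $\PM(T)$.

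\begin{definition}[{\cite[Def.~6.1]{GPPSS}}]
For $0\leq i\leq r$ and $p,q\in[t]$, set $\prom_i(T)(p)=q$ if $\PM(T)_{p,q}$ contains $i$ modulo $r$.
\end{definition}

By Lemma~\ref{lem:rows}, each $\prom_i(T)$ is a function $[t]\to[t]$. Define $\sigma,w_0\in\mathfrak{S}_t$ by $\sigma(p)\equiv p+1\pmod t$ and $w_0(p)=t+1-p$.

\begin{theorem}[{\cite[Thm.~6.7]{GPPSS}}]\label{thm:main}
For every $r$-row rectangular fluctuating tableau $T$ of type $(c_1,\ldots,c_n)$ and every $0\leq i\leq r$, the following hold:
\begin{enumerate}[(i)]
\item $\prom_i(T)\in\mathfrak{S}_t$;
\item $\prom_i(T)=\prom_{r-i}(T)^{-1}$;
\item $\prom_i(\promotion(T))=\sigma^{-|c_1|}\prom_i(T)\,\sigma^{|c_1|}$;
\item $\prom_i(\evacuation(T))=w_0\prom_{r-i}(T)\,w_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Applying Theorem~\ref{thm:duality} to the four corners of $Q^{a,b}$ gives $Q^{b,a+n}=(Q^{a,b})^*$. By \eqref{eq:blocks} and Lemma~\ref{lem:symmetry}(ii),
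\[ i\in\PM(T)_{p,q}\quad\Longleftrightarrow\quad r-i\in\PM(T)_{q,p} \]
outside the diagonal blocks. Inside them, the same holds by \eqref{eq:diagonal}. So $\prom_i(T)$ and $\prom_{r-i}(T)$ are mutually inverse, which proves (i) and (ii).

By \eqref{eq:PE}, \eqref{eq:diagonal}, and \eqref{eq:blocks}, block $(a,b)$ of $\PM(\promotion(T))$ is block $(a+1,b+1)$ of $\PM(T)$. Thus $\PM(\promotion(T))_{p,q}=\PM(T)_{p+|c_1|,\,q+|c_1|}$ with indices modulo $t$, which is (iii).

The tableau $\evacuation(T)$ has type $(c_n,\ldots,c_1)$, so $w_0$ sends position $x$ of block $a$ for $T$ to position $|c_a|+1-x$ of block $n+1-a$ for $\evacuation(T)$. By \eqref{eq:PE}, the square indexed by $(n+1-b,n+1-a)$ in the growth diagram of $\evacuation(T)$ is $(Q^{a,b})^\perp$. Now \eqref{eq:blocks} and Lemma~\ref{lem:symmetry}(i), together with \eqref{eq:diagonal} for the diagonal blocks, give
\[ \PM(\evacuation(T))_{w_0(q),\,w_0(p)}=\PM(T)_{p,q}. \]
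Hence $\prom_i(\evacuation(T))=w_0\prom_i(T)^{-1}w_0$, and (iv) follows from (ii).
\end{proof}

\begin{example}
The growth diagram of Example~\ref{ex:diagram} gives
\[
\PM(T)=\left(\begin{array}{cc|c|c|c}
0&1&\cdot&\cdot&2\\
2&0&\cdot&\cdot&1\\ \hline
\cdot&\cdot&0&\{1,2\}&\cdot\\ \hline
\cdot&\cdot&\{1,2\}&0&\cdot\\ \hline
1&2&\cdot&\cdot&0
\end{array}\right),
\]
where dots are empty sets and braces on singletons are omitted. For instance, in $Q^{1,4}=(000,110,111,100)$ a single letter rises past bullets $1$ and $2$, at walls $2$ and $1$ respectively. Transposing the matrix exchanges the labels $1$ and $2$, and their positions give the permutations of Example~\ref{ex:running}.
\end{example}

\end{document}
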